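\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_d(\R)}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Maximizers for quadratic manifolds]{Maximizers for Fourier restriction
to quadratic manifolds of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of maximizers for the scale-invariant
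$L^p\to L^q$ Fourier extension inequalities on the graph of a quadratic map
$\R^d\to\R^m$. We assume the determinant condition under which the
Stein--Tomas inequality follows from dispersion. We prove that maximizers
exist, and that maximizing sequences are precompact modulo symmetries,
whenever the $\SL$-orbit of the quadratic map is closed. This applies to almost
every quadratic manifold of codimension $2\le m<d$. It holds for all
$1<p\le2$, including the Stein--Tomas endpoint, and at all interior exponents
of any larger range of boundedness with $p\le q$. When the orbit is not closed,
compactness can be lost only through a degeneration of the manifold. This does
happen: we exhibit a four-dimensional quadratic manifold in $\R^6$ with maximal
Fourier decay whose Stein--Tomas inequality has no maximizer. The proofs use no
bilinear restriction theory.
\end{abstract}

\maketitle

\section{Introduction.}

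An inequality that is invariant under a non-compact group has maximizing
sequences without convergent subsequences. To show that its best constant is
attained, one usually proves that the group accounts for every loss of
compactness. Consider, for instance, the Strichartz inequality
\begin{equation}\label{eq:parab}
\Bigl\|\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^2/2)}f(\xi)\,d\xi\Bigr\|_{L^{2+4/d}(\R^{d+1})}
\le C\|f\|_{L^2(\R^d)} .
\end{equation}
A refinement of \eqref{eq:parab} shows that a near-maximizer has a definite
share of its mass on a single cube, at the natural height for that cube. The
symmetries move this cube to the unit cube and produce a nonzero weak limit.
The inequality $2+4/d>2$ then makes it unprofitable for a maximizing sequence
to split. This scheme goes back to Lions \cite{Lions}, and its formulation in
terms of profiles to Solimini \cite{Solimini} and G\'erard \cite{Gerard}.

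Maximizers for \eqref{eq:parab} were first shown to exist by Kunze
\cite{Kunze}, for $d=1$. Foschi \cite{Foschi} and Hundertmark and Zharnitsky
\cite{HZ} identified them for $d=1,2$, and Shao \cite{Shao} proved existence
in all dimensions. For recent work on their identification we refer to
\cite{GNO}. Stovall \cite{Stovall} extended the existence theorem to all
non-endpoint $L^p\to L^q$ inequalities for the paraboloid, and Biswas and
Stovall \cite{BS} treated the moment curve. For the saddle in $\R^3$,
existence at $p=2$ is due to Dodson, Marzuola, Pausader and Spirn \cite{DMPS},
following a refined inequality of Rogers and Vargas \cite{RV}. The maximizers
are not Gaussians in that case \cite{COS}. For compactly supported measures,
Fanelli, Vega and Visciglia \cite{FVV} proved existence for $L^2\to L^q$
inequalities away from the endpoint. At the endpoint, concentration makes the
problem delicate even for the sphere \cite{FLS}.

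In this paper the paraboloid is replaced by the graph of an arbitrary
$m$-tuple of quadratic forms on $\R^d$. Stein--Tomas inequalities for such
manifolds have been known since the work of Christ \cite{Christ} and
Mockenhaupt \cite{Mock}, under integrability conditions on the determinant of
the associated linear family of forms. We know of no general existence theorem
for their maximizers when $m\ge2$. The usual method meets two obstacles. First,
the refinements of \eqref{eq:parab} come from a Whitney decomposition and a
bilinear restriction estimate (see \cite{BV,Tao}), and neither is available
for a general system of forms. Second, as we shall see, the expected theorem
is false: the symmetries of the inequality need not account for all loss of
compactness.

\subsection*{Role of closed orbits}

A linear change of the variable $\xi$ with determinant one replaces the system
of forms by another system with the same best constant. A maximizing sequence
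may live on more and more eccentric boxes. Normalizing these boxes moves the
system along its $\SL$-orbit. We prove that the normalized systems always stay
bounded. If the orbit is closed, their limit is equivalent to the original
system, and we obtain a maximizer. If it is not closed, the sequence may
converge to a maximizer for a different manifold. An example is the graph of
\[
(\xi,\eta)\longmapsto \xi\eta+\overline{\xi}^{\,2},\qquad(\xi,\eta)\in\C^2 ,
\]
which degenerates to the graph of $\xi\eta$. The two Stein--Tomas inequalities
have the same best constant, and only the second has a maximizer. There is a
similar distinction between finiteness and extremizability for Brascamp--Lieb
inequalities \cite{BCCT}. Orbits of special linear groups also underlie
Gressman's construction of affine measures on submanifolds \cite{GrAffine}.

In place of bilinear estimates we use the explicit kernel of the propagator.
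It shows that a suitable time slice has a large Fourier transform in $L^4$
after multiplication by many quadratic phases. Averaging over the multiples of
one such phase removes the oscillation. What remains is an elementary question
about sets on which a bilinear form is often bounded. To pass from one profile
to compactness in $L^p$ we adapt the orthogonality argument of Stovall
\cite{Stovall}.

Section 2 contains the definitions and the statements. Section 3 collects
estimates for the extension operator, and Section 4 proves that a large
extension concentrates on a box. Section 5 studies profiles, and Section 6
deduces the existence theorems. Section 7 treats the example above. Appendix A
gives criteria for an orbit to be closed, and Appendix B recalls two facts
about polynomials.

Our main results are the following:
\begin{itemize}
\item existence of maximizers and precompactness of maximizing sequences for
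closed orbits, Theorem \ref{thm:closed} and Corollary \ref{cor:examples};
\item a description of maximizing sequences for arbitrary orbits, Theorem
\ref{thm:general};
\item a quadratic manifold without Stein--Tomas maximizers, Theorem
\ref{thm:example}.
\end{itemize}

\section{Basic notions and statement of results}

Let $A=(A_1,\dots,A_m)$ be a tuple of real symmetric $d\times d$ matrices. For
$t\in\R^m$ put
\[
A(t)=t_1A_1+\dots+t_mA_m,\qquad D(t)=|\det A(t)| .
\]
The extension operator of the graph of
$Q(\xi)=\frac12(\xi\cdot A_j\xi)_{j=1}^m$ is
\[
E_Af(x,t)=\int_{\R^d}e^{i(x\cdot\xi+\frac12\xi\cdot A(t)\xi)}f(\xi)\,d\xi,
\qquad(x,t)\in\R^d\times\R^m .
\]
Functions are complex-valued. We write $|X|$ for the measure of a set $X$,
$B_R$ for the ball of radius $R$ about the origin, and $|A|$ for the Euclidean
norm of a tuple.

\begin{defn}\label{def:disp}
The tuple $A$ is \emph{dispersive} if
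\begin{equation}\label{eq:disp}
\int_{S^{m-1}}D(\omega)^{-m/d}\,d\omega<\infty .
\end{equation}
\end{defn}

Here $S^0$ carries the counting measure. By homogeneity, \eqref{eq:disp} means
that
\begin{equation}\label{eq:sublevel}
|\{t:D(t)\le s\}|=v\,s^{m/d}\quad\text{for all }s>0,\text{ with }v<\infty .
\end{equation}
From now on $A$ is dispersive. Scaling shows that $E_A$ can map $L^p(\R^d)$ to
$L^q(\R^{d+m})$ only if
\[
q=q(p):=\frac{d+2m}{d}\,p' .
\]
We always use this $q$, and we denote the operator norm by $\bC_p(A)$. The
Stein--Tomas inequality is the case $p=2$, $q=2+4m/d$. We recall in Lemma
\ref{lem:levels} why $\bC_2(A)<\infty$.

\begin{defn}\label{def:adm}
An exponent $p$ is \emph{admissible} if $p=2$, or if $1<p<p_1$ for some finite
$p_1$ with $p_1\le q(p_1)$ and $\bC_{p_1}(A)<\infty$. A \emph{maximizing
sequence} is a sequence with $\|f_k\|_p=1$ and $\|E_Af_k\|_q\to\bC_p(A)$. A
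\emph{maximizer} is a function with $\|f\|_p=1$ and $\|E_Af\|_q=\bC_p(A)$.
\end{defn}

Thus every $p\in(1,2]$ is admissible. For every admissible $p$,
\begin{equation}\label{eq:ptilde}
q>\tilde p:=\max\{p,p'\} .
\end{equation}

For $G\in\SL$ let $A^G=(G^TA_jG)_{j=1}^m$, and let $\cO(A)$ be the set of all
these tuples. Every tuple in the closure $\overline{\cO(A)}$ has the same
function $D$.

\begin{defn}\label{def:frame}
A \emph{frame} is a list $g=(\lambda,G,\xi_0,x_0,t_0)$ with $\lambda>0$,
$G\in\SL$, $\xi_0,x_0\in\R^d$ and $t_0\in\R^m$. We write $A^g=A^G$, and we call
$g$ a \emph{symmetry} if $A^g=A$. A frame determines a bijective isometry of
$L^p(\R^d)$,
\[
U_gf(\eta)=\lambda^{d/p}e^{i(x_0\cdot\xi+\frac12\xi\cdot A(t_0)\xi)}f(\xi),
\qquad\xi=\xi_0+\lambda G\eta,
\]
and an affine bijection of $\R^{d+m}$,
\[
\Phi_g(y,s)=\bigl(x_0+\lambda^{-1}G^{-T}y-\lambda^{-2}A(s)\xi_0,\ t_0+\lambda^{-2}s\bigr).
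\]
\end{defn}

The Jacobian of $\Phi_g$ is $\det\Phi_g=\lambda^{-d-2m}$. The substitution
$\xi=\xi_0+\lambda G\eta$ gives
\begin{equation}\label{eq:cov}
|E_{A^g}U_gf|=(\det\Phi_g)^{1/q}\,|E_Af|\circ\Phi_g .
\end{equation}
Hence $\bC_p$ is constant on $\cO(A)$. Fatou's lemma, applied to continuous
compactly supported $f$, then gives
\begin{equation}\label{eq:lsc}
\bC_p(A')\le\bC_p(A)\qquad\text{for }A'\in\overline{\cO(A)} .
\end{equation}

\begin{thm}\label{thm:closed}
Let $A$ be dispersive, let $\cO(A)$ be closed, and let $p$ be admissible. For
every maximizing sequence $(f_k)$ there are symmetries $g_k$ such that a
subsequence of $(U_{g_k}f_k)$ converges in $L^p$. In particular, maximizers
exist.
\end{thm}

\begin{cor}\label{cor:examples}
The conclusion of Theorem \ref{thm:closed} holds for all admissible $p$, and so
for all $1<p\le2$, in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ is dispersive and $A_1^2+\dots+A_m^2$ is a multiple of the
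identity;
\item[(ii)] $m=2$, $d\ge3$, and the binary form $\det(t_1A_1+t_2A_2)$ has
exactly $d$ distinct zeros on the complex projective line;
\item[(iii)] $2\le m<d$, and $A$ lies outside a set of Lebesgue measure zero.
\end{enumerate}
\end{cor}

Case (i) contains all tuples with $A(t)^2=|t|^2I$, for instance the complex
quadrics $w=z_1^2+\dots+z_n^2$. We derive Theorem \ref{thm:closed} from the
following statement, which makes no assumption on the orbit.

\begin{thm}\label{thm:general}
Let $A$ be dispersive, let $p$ be admissible, and let $(f_k)$ be a maximizing
sequence. Then there are frames $g_k$ such that, along a subsequence,
\[
A^{g_k}\to A'\qquad\text{and}\qquad U_{g_k}f_k\to f\ \text{ in }L^p .
\]
Moreover $\bC_p(A')=\bC_p(A)$, and $f$ is a maximizer for $A'$.
\end{thm}

The assumption on the orbit in Theorem \ref{thm:closed} cannot be dropped.

\begin{thm}\label{thm:example}
Identify $\R^4$ with $\C^2$ and $\R^2$ with $\C$, and define $A$ by
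\[
\tfrac12\,\zeta\cdot A(t)\zeta=\re\bigl(t\xi\eta+\bar t\xi^2\bigr),
\qquad\zeta=(\xi,\eta)\in\C^2,\quad t\in\C .
\]
Then $D(t)=|t|^4$, so $A$ is dispersive and $E_A$ maps $L^2(\R^4)$ boundedly to
$L^4(\R^6)$. This inequality has no maximizer.
\end{thm}

\begin{rem}
Our results leave three things undecided. We do not know whether every
non-closed orbit fails to have maximizers. We do not treat tuples that violate
\eqref{eq:disp}, although some of them satisfy scale-invariant inequalities.
For $p>2$ we need an inequality at a larger exponent, as in \cite{Stovall}.
\end{rem}

\section{Estimates for the extension operator}

In Sections 3--6 the tuple $A$ and the admissible exponent $p$ are fixed, and
all constants may depend on them. Let $S(t)$ be the Fourier multiplier on
$L^2(\R^d)$ with symbol $e^{\frac i2\xi\cdot A(t)\xi}$. It is unitary. If
$D(t)\ne0$, then
\begin{equation}\label{eq:kernel}
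S(t)h(x)=\kappa(t)\int e^{-\frac i2(x-y)\cdot A(t)^{-1}(x-y)}h(y)\,dy,
\qquad|\kappa(t)|=\frac{1}{(2\pi)^{d/2}D(t)^{1/2}} .
\end{equation}
For bounded $F$ with bounded support, and $F_t=F(\cdot,t)$, Plancherel's
theorem gives
\begin{equation}\label{eq:TT}
\|E_A^*F\|_2^2=(2\pi)^d\iint\langle S(t-s)F_s,F_t\rangle\,ds\,dt .
\end{equation}

\subsection{Level sets}

\begin{lem}\label{lem:levels}
There are $\theta\in(0,1)$ and $C$ such that
\begin{equation}\label{eq:levels}
\sum_{j\in\Z}\bigl(2^{jq}\,|\{|E_Af|>2^j\}|\bigr)^\theta\le C
\qquad\text{whenever }\|f\|_p\le1 .
\end{equation}
In particular $\bC_p(A)<\infty$.
\end{lem}

\begin{proof}
First let $p=2$. For $r>2$ put $\sigma=\frac12-\frac1r$ and
$\alpha=\frac{2m}{d\sigma}$. Since $\alpha=q$ when $r=q$, we can fix a finite
$r>q$ with $\alpha>2$. Interpolation between \eqref{eq:kernel} and unitarity
gives $\|S(t)\|_{r'\to r}\le CD(t)^{-\sigma}$. By \eqref{eq:sublevel},
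$D^{-\sigma}\in L^{\alpha/2,\infty}(\R^m)$. By O'Neil's inequality
\cite{ONeil}, convolution with such a function maps the Lorentz space
$L^{\alpha',2}$ to $L^{\alpha,2}$. So \eqref{eq:TT} and duality show that, for
$u=E_Af$, the function $\varphi(t)=\|u(\cdot,t)\|_r$ satisfies
$\|\varphi\|_{L^{\alpha,2}}\le C$.

Let $\psi=\varphi^{r/(r-2)}$, so that $\varphi^r=\psi^{r-2}$ and
$\varphi^\alpha=\psi^{q-2}$. With $\theta=2/\alpha$, the last bound says that
\[
\sum_lc_l^\theta\le C,\qquad c_l=2^{l(q-2)}|\{2^l<\psi\le2^{l+1}\}| .
\]
Apply Chebyshev's inequality in $L^2$ and in $L^r$ at each time. This gives
\begin{align*}
2^{jq}|\{|u|>2^j\}|
&\le C\int\min\{2^{j(q-2)},\,2^{j(q-r)}\psi(t)^{r-2}\}\,dt\\
&\le C\sum_lc_l\min\{2^{(j-l)(q-2)},\,2^{-(j-l)(r-q)}\} .
\end{align*}
Raising this to the power $\theta<1$ and summing in $j$ proves
\eqref{eq:levels}.

Now let $1<p<p_1$, as in Definition \ref{def:adm}. The operator $E_A$ maps
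$L^1$ to $L^\infty$ and $L^{p_1}$ to $L^{q(p_1)}$. By real interpolation
\cite{BL} it maps $L^p$ to $L^{q,p}$. This is \eqref{eq:levels} with
$\theta=p/q<1$.
\end{proof}

The next lemma reduces questions about level sets to the case $p=2$.

\begin{lem}\label{lem:split}
For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property.
If $\|f\|_p\le1$, there is a restriction $f^\flat$ of $f$ to a measurable set
such that
\[
\|f^\flat\|_2\le C_\varepsilon\quad\text{and}\quad
|\{|E_{A'}(f-f^\flat)|>\varepsilon\}|\le\varepsilon
\quad\text{for all }A'\in\overline{\cO(A)} .
\]
\end{lem}

\begin{proof}
For $p=2$ take $f^\flat=f$. Otherwise let $f^\flat$ be the restriction of $f$
to $\{1/N\le|f|\le N\}$, so that $\|f^\flat\|_2^2\le N^{|2-p|}$. The part of $f$
where $|f|>N$ has $L^1$ norm at most $N^{1-p}$. The part where $|f|<1/N$ has
$L^{p_1}$ norm at most $N^{p/p_1-1}$. By \eqref{eq:lsc} at the exponent $p_1$,
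the extensions of these parts tend to zero in $L^\infty$ and $L^{q(p_1)}$
respectively, uniformly in $f$ and $A'$, as $N\to\infty$.
\end{proof}

\subsection{Local convergence}

\begin{lem}\label{lem:local}
Let $A^{(k)}\in\cO(A)$ converge to $A'$, and let $f_k\rightharpoonup f$ in
$L^p$. Then $E_{A^{(k)}}f_k\to E_{A'}f$ in measure on every ball.
\end{lem}

\begin{proof}
The extensions of $f_k\one_{B_\rho}$ converge pointwise to
$E_{A'}(f\one_{B_\rho})$, for every $\rho$. By Lemma \ref{lem:split} it
therefore suffices to prove that
\begin{equation}\label{eq:smoothing}
\int_{B_R}|E_{\tilde A}h|^2\le C_R\,\rho^{-1}\|h\|_2^2
\qquad\text{if }h=0\text{ on }B_\rho,
\end{equation}
uniformly for $\tilde A$ in a bounded subset of $\overline{\cO(A)}$.

Choose a Schwartz function $\chi\ge0$ on $\R^{d+m}$ such that $\chi\ge1$ on
$B_R$ and $\hat\chi$ is supported in $B_1$. Let $\tilde Q$ be the quadratic map
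of $\tilde A$. Then $\int\chi|E_{\tilde A}h|^2$ is a quadratic form in $h$ with
a bounded kernel, supported where
\[
|\eta-\xi|\le1,\qquad|\tilde Q(\eta)-\tilde Q(\xi)|\le1 .
\]
Fix $t_*$ with $D(t_*)\ne0$. On this support,
$|\tilde A(t_*)\xi\cdot(\eta-\xi)|\le C$. The matrices $\tilde A(t_*)$ are
bounded and have a fixed nonzero determinant, so
$|\tilde A(t_*)\xi|\ge c|\xi|$. For fixed $\xi$ with $|\xi|\ge\rho$, the
variable $\eta$ is thus confined to a set of measure at most $C/\rho$. The same
holds with $\xi$ and $\eta$ exchanged, and Schur's test gives
\eqref{eq:smoothing}.
\end{proof}

\section{Concentration on a box}

This section contains the main step.

\begin{prop}\label{prop:conc}
For every $\delta>0$ there are $M,c>0$ with the following property. If
$\Omega\subset\R^{d+m}$, $|\Omega|\le1$, $|F|\le\one_\Omega$ and
$\|E_A^*F\|_2\ge\delta$, then there is a frame $g$ with $\lambda=1$ such that
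\[
|A^g|\le M\qquad\text{and}\qquad|\Omega\cap\Phi_g(B_M)|\ge c .
\]
\end{prop}

We prepare the proof with two lemmas. Let $I=[-1,1]^d$. By a \emph{box} we mean
a set $x_0+G^{-T}I$ with $x_0\in\R^d$ and $G\in\SL$. Let $\cT$ be a compact
subset of $\{D\ne0\}$, and let $\Sigma=\{\tau/|\tau|:\tau\in\cT\}$. For a set
$Y\subset\R^d$ of finite measure define
\[
N(Y)=\bigl|\{(\omega,y,y',y'')\in\Sigma\times Y^3:\
|(y'-y)\cdot A(\omega)^{-1}(y''-y)|\le1\}\bigr|,
\]
using surface measure in $\omega$. The constants in both lemmas may depend on
$\cT$.

\subsection{Removing the oscillation}

\begin{lem}\label{lem:L4}
If $|h|\le\one_Y$, then $\int_\cT\|S(\tau)h\|_4^4\,d\tau\le CN(Y)$.
\end{lem}

\begin{proof}
For $s\in\R$ and $\omega\in\Sigma$ let
$h_{s,\omega}(y)=e^{-\frac{is}2y\cdot A(\omega)^{-1}y}h(y)$. By Plancherel's
theorem, $\|\widehat{h_{s,\omega}}\|_4^4$ is a fixed positive multiple of
\[
J(s,\omega)=\iiint h(y)\overline{h(y')}\,\overline{h(y'')}\,h(y'+y''-y)\,
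e^{-is(y'-y)\cdot A(\omega)^{-1}(y''-y)}\,dy\,dy'\,dy'' .
\]
In particular $J(s,\omega)\ge0$ for all real $s$.

Write $\tau\in\cT$ as $\omega/s$, where $s$ lies in a compact interval
$[s_0,s_1]\subset(0,\infty)$. By \eqref{eq:kernel},
$|S(\tau)h(x)|=|\kappa(\tau)|\,|\widehat{h_{s,\omega}}(-A(\tau)^{-1}x)|$. Hence
$\|S(\tau)h\|_4^4\le CJ(s,\omega)$. Take a Schwartz function $\chi\ge0$ on $\R$
such that $\chi\ge1$ on $[s_0,s_1]$ and $\hat\chi$ is supported in $[-1,1]$.
Then
\[
\int_\cT\|S(\tau)h\|_4^4\,d\tau\le C\int_\Sigma\int_\R\chi(s)J(s,\omega)\,ds\,d\omega .
\]
Integrating first in $s$ bounds the right side by $CN(Y)$.
\end{proof}

\subsection{Sets on which a bilinear form is often bounded}

The proof of the first part of the next lemma uses a crude sublevel estimate
for determinants. See \cite{GrDet} for much more precise estimates of this
kind.

\begin{lem}\label{lem:boxes}
Let $K,\varepsilon>0$. There are $\beta,M>0$ such that the following holds
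whenever $|Y|\le K$ and $N(Y)\ge\varepsilon$.
\begin{enumerate}
\item[(a)] Some box meets $Y$ in measure at least $\beta$.
\item[(b)] If $Y$ is contained in a box $x_0+G^{-T}I$, then $|A^G|\le M$.
\end{enumerate}
\end{lem}

\begin{proof}
The constants below depend on $K$ and $\varepsilon$, but not on $Y$.

(a) By Fubini's theorem there are $\omega\in\Sigma$ and $y\in Y$ such that, for
$H=Y-y$ and $H'=A(\omega)^{-1}H$,
\[
|\{(a,b)\in H\times H':|a\cdot b|\le1\}|\ge c .
\]
Both $H$ and $H'$ have measure at most $C$. By H\"older's inequality, the set
\[
W=\{(a,b_0,\dots,b_d)\in H\times(H')^{d+1}:\ |a\cdot b_i|\le1\text{ for all }i\}
\]
has measure at least some $c_1>0$.

Call $(b_0,\dots,b_d)$ \emph{thin} if every $d$ of these vectors have
determinant of modulus at most $\gamma$. For almost every tuple these
determinants are nonzero. Choose $d$ vectors for which the modulus is largest.
By Cramer's rule, the remaining vector is a combination of them with
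coefficients in $[-1,1]$. For a thin tuple it therefore lies in a set of
measure at most $2^d\gamma$ determined by the other vectors. So the thin tuples
in $(H')^{d+1}$ have measure at most $(d+1)2^d\gamma|H'|^d$.

Fix $\gamma>0$ so small that thin tuples account for measure at most $c_1/2$ in
$W$. By Fubini's theorem and relabelling, there are $b_1,\dots,b_d$ with
$|\det(b_1,\dots,b_d)|>\gamma$ such that the parallelepiped
\[
\{a:\ |a\cdot b_i|\le1,\ i=1,\dots,d\}
\]
meets $H$ in measure at least $c$. Its volume is at most $2^d/\gamma$, so it is
covered by $\lceil1/\gamma\rceil$ boxes. One of them, translated by $y$, has
the required property.

(b) Write $y'-y=G^{-T}a$ and $y''-y=G^{-T}b$, with $a,b\in2I$. Then
\[
(y'-y)\cdot A(\omega)^{-1}(y''-y)=a\cdot A^G(\omega)^{-1}b .
\]
So there is $\Sigma'\subset\Sigma$ of measure at least $c$ such that, for each
$\omega\in\Sigma'$, this bilinear form has modulus at most one on a subset of
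$2I\times2I$ of measure at least $c$. Lemma \ref{lem:poly} gives
$|A^G(\omega)^{-1}|\le C$ on $\Sigma'$. Since $|\det A^G(\omega)|=D(\omega)$ is
bounded, Cramer's rule gives $|A^G(\omega)|\le C$ on $\Sigma'$. Finally apply
Lemma \ref{lem:poly} to the entries of the linear map $t\mapsto A^G(t)$, on the
set $\{r\omega:0<r<1,\ \omega\in\Sigma'\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}

All constants here may depend on $\delta$. After replacing $\delta$ by
$\delta/2$, we may assume that $\Omega$ is bounded. Let
$\Omega_t\subset\R^d$ be its slice at time $t$, and let $\mu(t)=|\Omega_t|$.

\emph{Step 1. Reduction to a compact set of time differences.} We use a dyadic
decomposition in the manner of Keel and Tao \cite{KT}. By unitarity and
\eqref{eq:kernel},
\begin{equation}\label{eq:pair}
|\langle S(t-s)F_s,F_t\rangle|\le
\min\bigl\{(\mu(s)\mu(t))^{1/2},\ \mu(s)\mu(t)D(t-s)^{-1/2}\bigr\} .
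\end{equation}
Let $T_i=\{2^i\le\mu<2^{i+1}\}$, so that $|T_i|\le2^{-i}$. Put $a=(i+j)/2$ and
$b=|i-j|/2$. By \eqref{eq:sublevel}, the pairs $(s,t)\in T_i\times T_j$ with
$2^l\le D(t-s)<2^{l+1}$ form a set of measure at most
$C\min\{2^{-2a},2^{-a-b+lm/d}\}$. By \eqref{eq:pair}, these pairs contribute at
most $C2^{e(a,b,l)}$ to \eqref{eq:TT}, where
\[
e(a,b,l)=\min\Bigl\{-a,\ \ \frac md\,l-b,\ \ -\frac l2,\ \
a-b+\Bigl(\frac md-\frac12\Bigr)l\Bigr\} .
\]
Suppose $b\ge0$ and $e(a,b,l)\ge0$. The two middle terms force $l=b=0$, and the
other two then force $a=0$. By continuity and homogeneity,
$e(a,b,l)\le-c(|a|+b+|l|)$ for $b\ge0$. The contributions are therefore
summable in $(i,j,l)$, uniformly in $F$.

Consequently there is $K=K(\delta)$ such that the left side of \eqref{eq:pair}
has integral at least $c$ over the pairs with
$\mu(s),\mu(t),D(t-s)\in[1/K,K]$. The set $\{\mu\ge1/K\}$ has measure at most
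$K$. So those pairs that also satisfy $|t-s|>R$ contribute at most
\[
K^2\,|\{\tau:D(\tau)\le K,\ |\tau|>R\}| .
\]
This tends to zero as $R\to\infty$, by \eqref{eq:sublevel}. Fix a large
$R=R(\delta)$, and let
\[
\cT=\{\tau:\ |\tau|\le R,\ D(\tau)\ge1/K\} .
\]
By Fubini's theorem there is a time $s$ with $\mu(s)\le K$ and
$L(F_s)\ge c_0>0$, where $L$ is the seminorm
\[
L(h)=\int_\cT\int_{\Omega_{s+\tau}}|S(\tau)h(x)|\,dx\,d\tau .
\]

\emph{Step 2. Choice of the box.} Since $|\Omega|\le1$, H\"older's inequality
and Lemma \ref{lem:L4} give
\begin{equation}\label{eq:LN}
L(h)^4\le CN(Y)\qquad\text{if }|h|\le\one_Y .
\end{equation}
Hence Lemma \ref{lem:boxes}(a) provides $\beta>0$ such that
$L(F_s\one_Y)\le c_0/2$ for every $Y\subset\Omega_s$ that meets each box in
measure less than $\beta$.

Remove from $\Omega_s$, one after another, intersections with boxes of measure
at least $\beta$, as long as this is possible. The process ends after at most
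$K/\beta$ steps, and what remains contributes at most $c_0/2$ to $L(F_s)$. So
one of the removed pieces, say $Y\subset x_0+G^{-T}I$, satisfies
$L(F_s\one_Y)\ge c$. By \eqref{eq:LN} and Lemma \ref{lem:boxes}(b),
$|A^G|\le C$. It follows that $A^G(\tau)$ and $A^G(\tau)^{-1}$ are both bounded
for $\tau\in\cT$.

\emph{Step 3. Choice of the frequency.} Let $h(y)=(F_s\one_Y)(x_0+G^{-T}y)$,
which is supported in $I$. Let $S^G$ be the propagator associated with $A^G$.
Then
\[
S(\tau)(F_s\one_Y)(x_0+G^{-T}y)=S^G(\tau)h(y) .
\]
Fix $\psi\in C_c^\infty((-\pi,\pi)^d)$ equal to one on $I$, and expand
\[
h(y)=\psi(y)\sum_{\nu\in\Z^d}h_\nu e^{i\nu\cdot y},\qquad\sum_\nu|h_\nu|^2\le1 .
\]
Since $A^G(\tau)$ is bounded on $\cT$,
\[
|S^G(\tau)(\psi e^{i\nu\cdot})(y)|=|S^G(\tau)\psi(y+A^G(\tau)\nu)|
\le C(1+|y+A^G(\tau)\nu|)^{-d-2} .
\]
Define
\[
b_\nu=\int_\cT\int_{\R^d}
\frac{\one_\Omega(x_0+G^{-T}y,\,s+\tau)}{(1+|y+A^G(\tau)\nu|)^{d+2}}\,dy\,d\tau .
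\]
The lattices $A^G(\tau)\Z^d$ are uniformly separated, so
$\sum_\nu b_\nu\le C|\Omega|\le C$. Therefore
\[
c\le L(F_s\one_Y)\le C\sum_\nu|h_\nu|b_\nu\le C\bigl(\sup_\nu b_\nu\bigr)^{1/2} .
\]
Choose $\nu$ with $b_\nu\ge c$. The region where $z=y+A^G(\tau)\nu$ has
$|z|>R'$ contributes at most $(1+R')^{-d-2}$ to $b_\nu$. So, for a suitable
$R'=R'(\delta)$, the pairs $(z,\tau)\in B_{R'}\times\cT$ such that
\[
(x_0+G^{-T}z-A(\tau)G\nu,\ s+\tau)\in\Omega
\]
form a set of measure at least $c$. This is the assertion for the frame
$g=(1,G,G\nu,x_0,s)$. \qed

\medskip
We shall use the proposition in the following form.

\begin{cor}\label{cor:conc}
For every $\varepsilon>0$ there are $M,c>0$ with the following property. Let
$\|f\|_p\le1$ and let $X\subset\R^{d+m}$ satisfy
$\int_X|E_Af|^q\ge\varepsilon$. Then there are a frame $g$ and a set
$Z\subset B_M$ such that
\[
|A^g|\le M,\qquad|Z|\ge c,\qquad\Phi_g(Z)\subset X,\qquad
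1\le|E_{A^g}U_gf|\le2\ \text{ on }Z .
\]
\end{cor}

\begin{proof}
Let $X_j=X\cap\{2^j<|E_Af|\le2^{j+1}\}$ and $\beta_j=2^{jq}|X_j|$. By Lemma
\ref{lem:levels},
\[
\varepsilon\le2^q\sum_j\beta_j\le C\bigl(\sup_j\beta_j\bigr)^{1-\theta} .
\]
So $\beta_j\ge c_1$ for some $j$, where $c_1=c_1(\varepsilon)\in(0,1]$. The
dilations $g_0=(\lambda,\mathrm{Id},0,0,0)$ are symmetries, and
$\Phi_{g_0}\circ\Phi_g$ is again the map of a frame, with the same matrix $G$
as $g$. By \eqref{eq:cov} we may therefore assume that $j=0$.

Take $f^\flat$ from Lemma \ref{lem:split} with the parameter $c_1/2$. There is
a set $\Omega\subset X_0$ of measure $c_1/2$ on which $|E_Af^\flat|\ge1/2$. For
$F=\one_\Omega E_Af^\flat/|E_Af^\flat|$ we have
\[
c_1/4\le\langle E_Af^\flat,F\rangle\le\|f^\flat\|_2\|E_A^*F\|_2 .
\]
So Proposition \ref{prop:conc} applies, with $\delta$ depending only on
$\varepsilon$. Put $Z=B_M\cap\Phi_g^{-1}(\Omega)$ and use \eqref{eq:cov}.
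\end{proof}

\section{Orthogonality of profiles}

\begin{defn}
A sequence of frames $(g_k)$ is \emph{regular} if the tuples $A^{g_k}$
converge. Two sequences $(g_k)$ and $(g_k')$ are \emph{separated} if
$\Phi_{g_k}^{-1}\circ\Phi_{g_k'}$ has no subsequence converging to an affine
bijection.
\end{defn}

Separation is a symmetric relation. Both properties pass to subsequences.

\begin{lem}\label{lem:weak}
Let $(g_k)$ and $(g_k')$ be regular and separated, and normalize the operators
$U_g$ with $p=2$. Then the unitary operators $V_k=U_{g_k'}U_{g_k}^{-1}$
converge to zero in the weak operator topology of $L^2(\R^d)$.
\end{lem}

\begin{proof}
Let $\Psi_k=\Phi_{g_k}^{-1}\circ\Phi_{g_k'}$ and $J_k=\det\Psi_k$. Exchanging
the two sequences replaces $V_k$ by its adjoint and $J_k$ by $1/J_k$. Arguing
along subsequences, we may therefore assume that $J_k\to J\in[0,\infty)$.

Let $\phi\in C_c^\infty(\R^d)$ and $v_k=E_{A^{g_k}}\phi$. By \eqref{eq:cov},
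\begin{equation}\label{eq:Vk}
|E_{A^{g_k'}}V_k\phi|=J_k^{1/q(2)}\,|v_k|\circ\Psi_k .
\end{equation}
The functions $v_k$ are uniformly bounded. We claim that they also tend to zero
at infinity, uniformly in $k$. For each $\tilde A\in\overline{\cO(A)}$ the map
$t\mapsto\tilde A(t)$ is injective. Otherwise $D$ would be invariant under the
translations along a line, contrary to \eqref{eq:sublevel}. By compactness,
$|A^{g_k}(t)|\ge c|t|$ for all $k$. The claim now follows from Lemma
\ref{lem:vdc}.

It follows that the functions \eqref{eq:Vk} tend to zero in
$L^1_{\mathrm{loc}}$. This is clear if $J=0$. If $J>0$, it suffices to see that
$|B_R\cap\Psi_k^{-1}(B_{R'})|\to0$ for all $R,R'$. If this failed, Lemma
\ref{lem:poly} would bound the coefficients of $\Psi_k$ along a subsequence. A
further subsequence would converge to an affine map with determinant $J\ne0$,
contrary to separation.

Let $A'=\lim A^{g_k'}$ and $F\in C_c(\R^{d+m})$. Then
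$E^*_{A^{g_k'}}F\to E^*_{A'}F$ in $L^2$, by dominated convergence. Hence
\[
\langle V_k\phi,E^*_{A'}F\rangle=\langle E_{A^{g_k'}}V_k\phi,F\rangle+o(1)\to0 .
\]
Since $E_{A'}$ is injective on $L^2$, the functions $E^*_{A'}F$ are dense in
$L^2$. The lemma follows.
\end{proof}

The next inequality replaces the Pythagorean identity. Its proof by
interpolation of localizing operators follows the idea of Stovall
\cite{Stovall}.

\begin{lem}\label{lem:bessel}
Let $(g_k^1),\dots,(g_k^n)$ be regular and pairwise separated. Suppose that
$\|f_k\|_p\le1$ and that $U_{g_k^j}f_k\rightharpoonup f^j$ in $L^p$ for each
$j$. Then
\begin{equation}\label{eq:bessel}
\sum_{j=1}^n\|f^j\|_p^{\tilde p}\le1 .
\end{equation}
\end{lem}

\begin{proof}
Take finitely many disjoint dyadic cubes. Let $P$ replace a function by its
mean on each of these cubes and by zero elsewhere. Put
$P_k^j=U_{g_k^j}^{-1}PU_{g_k^j}$. This operator does not depend on the exponent
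used to normalize $U_g$. It is an orthogonal projection on $L^2$ and a
contraction on $L^1$ and $L^\infty$.

Since $P$ has finite rank, Lemma \ref{lem:weak} gives
$\|P_k^iP_k^j\|_{2\to2}\to0$ for $i\ne j$. Let $T_kf=(P_k^jf)_{j=1}^n$. The
operator matrix $T_kT_k^*=(P_k^iP_k^j)_{i,j}$ has norm at most $1+o(1)$.
Therefore
\[
\|T_k\|_{L^2\to\ell^2(L^2)}\le1+o(1),\qquad
\|T_k\|_{L^1\to\ell^\infty(L^1)}\le1,\qquad
\|T_k\|_{L^\infty\to\ell^\infty(L^\infty)}\le1 .
\]
The Riesz--Thorin theorem for mixed norms \cite{BP} gives
$\|T_k\|_{L^p\to\ell^{\tilde p}(L^p)}\le1+o(1)$.

Now $\|P_k^jf_k\|_p=\|PU_{g_k^j}f_k\|_p\to\|Pf^j\|_p$. Thus
$\sum_j\|Pf^j\|_p^{\tilde p}\le1$. It remains to let $P$ tend strongly to the
identity of $L^p$.
\end{proof}

\section{Compactness of maximizing sequences}

Let $(f_k)$ be a maximizing sequence, and write $\bC=\bC_p(A)$ and
$u_k=E_Af_k$. By a \emph{family of profiles} we mean a finite, possibly empty,
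collection of regular and pairwise separated sequences $(g_k^j)$ such that each
$U_{g_k^j}f_k$ has a weak limit $f^j$. For such a family we write
\[
A^{[j]}=\lim_kA^{g_k^j},\qquad w_k^j=E_{A^{g_k^j}}U_{g_k^j}f_k,\qquad
w^j=E_{A^{[j]}}f^j .
\]
By Lemma \ref{lem:local}, $w_k^j\to w^j$ locally in measure. By \eqref{eq:lsc},
$\|w^j\|_q\le\bC\|f^j\|_p$.

\begin{lem}\label{lem:extract}
For every $\varepsilon>0$ there is $c(\varepsilon)>0$ with the following
property. If a family of profiles satisfies
$\sum_j\|w^j\|_q^q<\bC^q-\varepsilon$, then, along a subsequence, it can be
enlarged by one more profile whose $L^p$ norm is at least $c(\varepsilon)$.
\end{lem}

\begin{proof}
For each fixed $\rho$, bounded convergence gives
\[
\lim_k\int_{B_\rho}\min\{|w_k^j|,\rho\}^q\le\|w^j\|_q^q .
\]
Choose $\rho_k\to\infty$ so slowly that the same bound holds for the upper
limit with $\rho_k$ in place of $\rho$. Define
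\[
R_k^j=\Phi_{g_k^j}\bigl(\{z\in B_{\rho_k}:|w_k^j(z)|\le\rho_k\}\bigr),\qquad
X_k=\R^{d+m}\setminus\bigcup_jR_k^j .
\]
By \eqref{eq:cov}, $\limsup_k\int_{R_k^j}|u_k|^q\le\|w^j\|_q^q$. Hence
$\int_{X_k}|u_k|^q\ge\varepsilon$ for large $k$.

Corollary \ref{cor:conc} now gives frames $g_k$ and sets $Z_k\subset B_M$ such
that $|A^{g_k}|\le M$, $|Z_k|\ge c$ and $\Phi_{g_k}(Z_k)\subset X_k$. Moreover
$w_k=E_{A^{g_k}}U_{g_k}f_k$ satisfies $1\le|w_k|\le2$ on $Z_k$. Pass to a
subsequence along which $A^{g_k}\to A'$ and $U_{g_k}f_k\rightharpoonup f$. By
Lemma \ref{lem:local} and \eqref{eq:lsc},
\[
c\le\lim_k\int_{B_M}\min\{|w_k|,1\}^q\le\|E_{A'}f\|_q^q\le\bC^q\|f\|_p^q .
\]

It remains to check that $(g_k)$ is separated from each $(g_k^j)$. Suppose that
$\Psi_k=\Phi_{g_k^j}^{-1}\circ\Phi_{g_k}$ converges to an affine bijection along
a subsequence. Then the sets $\Psi_k(Z_k)$ lie in a fixed ball. Since
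$|w_k|=(\det\Psi_k)^{1/q}|w_k^j|\circ\Psi_k$, the functions $w_k^j$ are
uniformly bounded on these sets. For large $k$ this gives
$\Phi_{g_k}(Z_k)\subset R_k^j$ up to a null set, which contradicts
$\Phi_{g_k}(Z_k)\subset X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Start with the empty family. For $l=1,2,\dots$ in turn, apply Lemma
\ref{lem:extract} with $\varepsilon=1/l$ for as long as its hypothesis holds.
By \eqref{eq:bessel}, this ends after finitely many steps for each $l$. We
obtain increasing families $\mathcal F_1\subset\mathcal F_2\subset\cdots$, on
nested subsequences. By \eqref{eq:bessel} and \eqref{eq:ptilde}, for large $l$,
\begin{equation}\label{eq:final}
\bC^q-\frac1l\le\sum_{j\in\mathcal F_l}\|w^j\|_q^q
\le\bC^q\sum_{j\in\mathcal F_l}\|f^j\|_p^q
\le\bC^q\max_{j\in\mathcal F_l}\|f^j\|_p^{\,q-\tilde p} .
\end{equation}
So the maximum tends to one as $l\to\infty$.

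By \eqref{eq:bessel}, at most one profile satisfies
$\|f^j\|_p^{\tilde p}>1/2$. The maximum is therefore attained at the same index
$j$ for all large $l$, and $\|f^j\|_p=1$. All other profiles vanish, again by
\eqref{eq:bessel}. The first inequality in \eqref{eq:final} then gives
$\|E_{A^{[j]}}f^j\|_q=\bC$. Together with \eqref{eq:lsc}, this shows that
$\bC_p(A^{[j]})=\bC$ and that $f^j$ is a maximizer for $A^{[j]}$.

Finally, along the subsequence on which this profile was found, the unit
vectors $U_{g_k^j}f_k$ converge weakly to the unit vector $f^j$. Since $L^p$ is
uniformly convex, they converge in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Take $g_k$, $A'$ and $f$ from Theorem \ref{thm:general}, and let $G_k$ be the
matrix of $g_k$. Since the orbit is closed, $A'=A^H$ for some $H\in\SL$. By
Lemma \ref{lem:lift}, for large $k$ we can write $G_k=O_kH_k$ with $A^{O_k}=A$
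and $H_k\to H$. Replacing $G_k$ by $O_k$ in $g_k$ gives a symmetry $\tilde g_k$,
and
\[
U_{\tilde g_k}f_k=(U_{g_k}f_k)\circ H_k^{-1}\to f\circ H^{-1}\qquad\text{in }L^p .
\]
The limit is a maximizer because $E_A$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Case (i) follows from Lemma \ref{lem:KN}.

In case (ii), the zeros of $\det A(\omega)$ on $S^1$ are simple and $2/d<1$, so
$A$ is dispersive. The orbit is closed by Lemma \ref{lem:proper}.

For (iii), let the entries of $A_1,\dots,A_m$ on and above the diagonal be
independent standard Gaussian variables. For every unit vector $\omega$, the
matrix $A(\omega)$ has the law of $A_1$. Write $\det A_1$ as the product of the
ratios of consecutive leading principal minors. The $i$-th ratio is the $i$-th
diagonal entry plus a function of the other entries of the leading $i\times i$
block. If $\gamma$ is a standard Gaussian variable and $0<s<1$, then
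$\sup_{b\in\R}\mathbb E|\gamma+b|^{-s}<\infty$. Integrating out the diagonal
entries from the last to the first, we get $\mathbb E|\det A_1|^{-m/d}<\infty$.
By Fubini's theorem, almost every $A$ is dispersive. Almost every $A$ also
satisfies the hypothesis of Lemma \ref{lem:proper}, because the discriminant of
$A_1^{-1}A_2$ is a nonzero rational function of $A$.
\end{proof}

\section{A quadratic manifold without maximizers}

\begin{proof}[Proof of Theorem \ref{thm:example}]
For $\epsilon\ge0$ let $A_\epsilon$ be the tuple with phase
$\re(t\xi\eta+\epsilon\bar t\xi^2)$. Here the subscript denotes the parameter,
so that the tuple of the theorem is $A_1$. The matrix $A_\epsilon(t)$ has a zero
$\eta\eta$ block, and its off-diagonal blocks have determinant of modulus
$|t|^2$. Hence $D(t)=|t|^4$. The substitution
$(\xi,\eta)\mapsto(\sigma\xi,\eta/\sigma)$ shows that
$A_{\sigma^2}\in\cO(A_1)$ for all $\sigma>0$. By \eqref{eq:lsc},
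\begin{equation}\label{eq:01}
\bC_2(A_0)\le\bC_2(A_1) .
\end{equation}

\emph{Step 1. Equality of the constants.} All integrals over $\C$ are taken
with respect to area. For $f\in L^2(\C^2)$ let
\[
\phi(\xi,z)=\frac1{2\pi}\int e^{i\re(z\eta)}f(\xi,\eta)\,d\eta .
\]
The map $f\mapsto\phi$ is unitary. After replacing the space variables
$x,y\in\C$ by their conjugates, we have
\[
E_{A_\epsilon}f(x,y,t)=2\pi\int e^{i\re(x\xi)}e^{i\epsilon\re(\bar t\xi^2)}
\phi(\xi,y+t\xi)\,d\xi .
\]
For $h,k,t\in\C$ put $a=(h,th)$ and $b=(k,tk)$, and define
\begin{multline*}
\Lambda_\epsilon(\phi_1,\phi_2,\phi_3,\phi_4)=(2\pi)^6\int
e^{2i\epsilon\re(\bar thk)}\,\phi_1(P)\overline{\phi_2(P+a)}\\
\times\overline{\phi_3(P+b)}\,\phi_4(P+a+b)\,dP\,dt\,dh\,dk,
\end{multline*}
where $P$ ranges over $\C^2$. Write $\Lambda_\epsilon(\phi)$ when all four
arguments equal $\phi$. Plancherel's theorem in $x$ gives
\begin{equation}\label{eq:Lambda}
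\|E_{A_\epsilon}f\|_4^4=\Lambda_\epsilon(\phi) .
\end{equation}
To justify this, take first $\epsilon=0$ and $0\le\phi\in C_c^\infty$, where
Tonelli's theorem applies. By Fatou's lemma,
$\Lambda_0(\phi)\le\bC_2(A_0)^4\|\phi\|_2^4$ for all nonnegative $\phi\in L^2$.
Applying this to $|\phi_1|+\dots+|\phi_4|$ shows that $\Lambda_\epsilon$
converges absolutely and is bounded on $(L^2)^4$. Then \eqref{eq:Lambda} holds
for all $\phi\in L^2$, by density.

Since $\Lambda_1(\phi)\le\Lambda_0(|\phi|)$, equality holds in \eqref{eq:01}.
Suppose now that $\phi$ corresponds to a maximizer for $A_1$. Then $|\phi|$
maximizes $\Lambda_0$ on the unit sphere of $L^2$, and the integrand of
$\Lambda_1(\phi)$ is nonnegative almost everywhere.

\emph{Step 2. The function $\phi$ vanishes only on a null set.} Let
$X=\{\phi\ne0\}$. Take $\psi\in L^2$ which is zero on $X$ and positive off $X$.
For $s>0$,
\[
\Lambda_0(|\phi|)+s\Lambda_0(\psi,|\phi|,|\phi|,|\phi|)
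\le\Lambda_0(|\phi|+s\psi)\le\Lambda_0(|\phi|)\,(1+s^2\|\psi\|_2^2)^2 .
\]
Letting $s\to0$ gives $\Lambda_0(\psi,|\phi|,|\phi|,|\phi|)=0$. So for almost
every $(t,y)$ the section $Y=\{\xi:(\xi,y+t\xi)\in X\}$ has the following
property: for almost all $\xi,h,k$,
\[
\xi+h,\ \xi+k,\ \xi+h+k\in Y\quad\Longrightarrow\quad\xi\in Y .
\]
If $|Y|>0$, then $|Y\cap(Y-h)|>0$ for all small $h$. The property then gives
$Y-h\subset Y$ up to a null set, for almost all small $h$. Thus $\one_Y$ is
invariant under small translations, and $Y$ has full measure.

Hence, for almost every $t$, the function $\one_X(\xi,z)$ agrees almost
everywhere with a function of $z-t\xi$. Using two different values of $t$, we
see that $\one_X$ is constant. As $\phi\ne0$, the set $X$ has full measure.

\emph{Step 3. The phase.} Let $\Theta=\phi/|\phi|$, and write
$\Delta_a\Theta(P)=\Theta(P+a)\overline{\Theta(P)}$. The nonnegativity of the
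integrand in Step 1 means that
\begin{equation}\label{eq:phase}
\Delta_{(h,th)}\Delta_{(k,tk)}\Theta=e^{-2i\re(\bar thk)}
\qquad\text{almost everywhere on }\C^2 .
\end{equation}
This holds at first for almost all $(t,h,k)$. It then holds for all $(t,h,k)$,
because translations are continuous in $L^1_{\mathrm{loc}}$.

Let $\ell_t=\{(h,th):h\in\C\}$, and take $a\in\ell_0$ and $b\in\ell_1$. The
operations $\Delta$ commute. So \eqref{eq:phase} shows that
$\Delta_a\Delta_b\Theta$ is invariant under translations from $\ell_0$ and from
$\ell_1$. These lines span $\C^2$, and hence $\Delta_a\Delta_b\Theta$ is
constant. From this, from \eqref{eq:phase} and from the identity
$\Delta_{a+a'}\Theta=\Delta_a\Theta(\cdot+a')\,\Delta_{a'}\Theta$, we conclude
that $\Delta_a\Delta_b\Theta$ is constant for all $a,b\in\C^2$. The constant is
continuous and symmetric in $(a,b)$, and it is a character in each variable. It
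is therefore $e^{iB(a,b)}$ for a real symmetric bilinear form $B$ on
$\C^2=\R^4$. By \eqref{eq:phase} and continuity,
\[
B((h,th),(k,tk))=-2\re(\bar thk) .
\]

Every real symmetric bilinear form on $\C^2$ is the real part of the sum of a
complex symmetric bilinear form $B_1$ and a Hermitian form. In these terms,
\[
B(a,a)-B(ia,ia)-2iB(a,ia)=2B_1(a,a) .
\]
For $a=(1,t)$ the right side is a polynomial in $t$. The left side equals
$-4\bar t$. This is a contradiction.
\end{proof}

\begin{rem}
We have $A_0(t)^2=|t|^2I$, so $A_0$ has maximizers by Corollary
\ref{cor:examples}(i). Thus $A_0$ and $A_1$ have the same function $D$ and the
same Stein--Tomas constant, and only one of them has a maximizer. The existence
question cannot be decided from the dispersive decay alone.
\end{rem}

\appendix

\section{Closed orbits}

\begin{lem}\label{lem:lift}
Suppose that $\cO(A)$ is closed and that $A^{G_k}\to A^H$, where
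$G_k,H\in\SL$. Then for large $k$ we have $G_k=O_kH_k$, where $O_k,H_k\in\SL$,
$A^{O_k}=A$ and $H_k\to H$.
\end{lem}

\begin{proof}
The $\sigma$-compact locally compact group $\SL$ acts transitively on the
locally compact space $\cO(A)$. By the Baire category theorem, $G\mapsto A^G$
is an open map onto $\cO(A)$. So there are $H_k\to H$ with $A^{H_k}=A^{G_k}$
for large $k$. Put $O_k=G_kH_k^{-1}$.
\end{proof}

\begin{lem}\label{lem:KN}
If $A_1^2+\dots+A_m^2$ is a multiple of the identity, then $\cO(A)$ is closed.
\end{lem}

\begin{proof}
We use the real form of the Kempf--Ness theorem \cite{KN}, due to Richardson
and Slodowy \cite{RS}. For the present action it states that $\cO(A)$ is closed
if the identity is a critical point of the function
$G\mapsto\sum_j\operatorname{tr}\bigl((G^TA_jG)^2\bigr)$ on $\SL$. The
derivative of this function at the identity, in the direction of a traceless
matrix $T$, is $4\operatorname{tr}(T\sum_jA_j^2)=0$.
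\end{proof}

\begin{lem}\label{lem:proper}
Suppose that, for some $t,t'\in\R^m$, the matrix $A(t)$ is invertible and
$T=A(t)^{-1}A(t')$ has $d$ distinct complex eigenvalues. Then $G\mapsto A^G$ is
a proper map on $\SL$. In particular $\cO(A)$ is closed.
\end{lem}

\begin{proof}
The spectral projections $\Pi_1,\dots,\Pi_d$ of $T$ have rank one and are
polynomials in $T$. So $A(t)\Pi_j$ is a complex symmetric matrix of rank one,
and it equals $v_jv_j^T$ for some $v_j\in\C^d$. The $v_j$ form a basis, since
$\sum_jv_jv_j^T=A(t)$.

Let $A^G$ range over a bounded set. Then $A^G(t)^{-1}$ is bounded, because the
determinant of $A^G(t)$ is fixed and nonzero. Hence
$G^{-1}TG=A^G(t)^{-1}A^G(t')$ is bounded, and so is each $G^{-1}\Pi_jG$.
Therefore
\[
(G^Tv_j)(G^Tv_j)^T=A^G(t)\,G^{-1}\Pi_jG
\]
is bounded. This bounds every $G^Tv_j$, and hence $G$.
\end{proof}

\section{Two facts about polynomials}

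\begin{lem}\label{lem:poly}
Let $P$ be a polynomial of degree at most two on $\R^n$. If $|P|\le1$ on a
subset of $B_R$ of measure at least $c>0$, then the coefficients of $P$ are
bounded by a constant depending only on $n$, $R$ and $c$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of such polynomials whose norms tend to infinity.
After division by their norms, a subsequence converges uniformly on $B_R$ to a
nonzero polynomial. This polynomial vanishes on a set of measure at least $c$,
which is impossible.
\end{proof}

The second fact is a consequence of van der Corput's lemma in several
variables; see \cite[Chapter VIII, \S2]{Stein}.

\begin{lem}\label{lem:vdc}
Let $\phi\in C_c^\infty(\R^d)$. Then
$\int e^{i(x\cdot\xi+\frac12\xi\cdot T\xi)}\phi(\xi)\,d\xi\to0$ as
$|x|+|T|\to\infty$, where $x\in\R^d$ and $T$ is a real symmetric matrix.
\end{lem}

\end{document}
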